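# The statistical orthogonality catastrophe for random Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_L$ be the overlap of the ground states of a disordered Fermi gas in a box of side $L$, with and without a local perturbation, at a Fermi energy in the region of complete localisation. Dietlein, Gebert and Müller proved that $S_L\to0$ when the spectral shift $\theta$ is non-zero, but obtained no rate. We prove in every dimension that the decay is exponential in $L$, as predicted in the physics literature. In dimension one we find the limit law of $L^{-1}\ln S_L$ and prove that $L^{-1}\mathbb E\ln S_L\to-\frac14\gamma\,\mathbb E|\theta|$, where $\gamma$ is the Lyapunov exponent.

## 1. Setting and results

### The model

We use the model of [DGM], with the coupling constants absorbed into $u$ and $W$. On $L^2(\mathbb R^d)$ let
$$H=-\Delta+V_0+\sum_{n\in\mathbb Z^d}\omega_nu_n,\qquad K=H+W,\qquad u_n=u(\cdot-n).$$
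All potentials are real and bounded. The background $V_0$ is $\mathbb Z^d$-periodic. The function $u\ge0$ has compact support, and $\sum_nu_n\ge c>0$. The $\omega_n$ are i.i.d. with a bounded density supported in $[0,1]$. The perturbation $W$ has compact support and may have any sign and size.

A subscript $G$ denotes the Dirichlet restriction to an open set $G$. A subscript $L$ stands for $G=\Lambda_L=(-L/2,L/2)^d$. Let $\chi_a$ be the indicator function of the unit cube centred at $a$, and let $\mathcal N$ be the integrated density of states.

The region of complete localisation $\Sigma_{\rm loc}$ consists of the energies having a neighbourhood $U$ such that, for some $s\in(0,1)$ and $C,c>0$,
$$\sup_{E'\in U,\ \eta\ne0}\mathbb E\|\chi_a(H_G-E'-i\eta)^{-1}\chi_b\|^s\le Ce^{-c|a-b|}\quad\text{for all }G,a,b. \tag{1}$$

Fix $E\in\Sigma_{\rm loc}$ and put $N=\operatorname{Tr}1_{(-\infty,E]}(H_L)$. Let $(\varphi_j)$ and $(\psi_j)$ be orthonormal eigenbases of $H_L$ and $K_L$, ordered by energy. In case of degeneracy, any measurable choice is allowed. The *ground-state overlap* is
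$$S_L=\big|\det(\langle\varphi_i,\psi_j\rangle)_{i,j\le N}\big|,$$
with $S_L=1$ if $N=0$. Put
$$T_L=T_L(E)=1_{(-\infty,E]}(H_L)-1_{(-\infty,E]}(K_L),\qquad\theta_L=\operatorname{Tr}T_L .$$
Define $T$ and $\theta=\theta(E)$ in the same way in infinite volume. By [DGM], $T$ is almost surely trace class and the spectral shift $\theta$ is an integer.

### Previous results

The best rigorous result I know of is the main theorem on Anderson orthogonality in [DGM, §3.3]. For $E$ in the interior of the spectrum, it shows that $S_L$ converges to $\det(1-T^2)^{1/4}$. This limit vanishes when $\theta\neq0$, and only then if $W$ has a fixed sign.

That theorem also gives $\mathbb P(\theta\ne0)>0$ for almost every $E\in\Sigma_{\rm loc}$ with $\mathcal N'(E)>0$. For this it assumes that $W\ge cu$, that $u$ is bounded below on a ball, and that the density of $\omega_0$ is bounded below on $[0,1]$. No rate of decay is obtained on $\{\theta\ne0\}$. The known rigorous rates for Anderson orthogonality are algebraic and concern scattering energies [GKM, GKMO, G].

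Khemani, Nandkishore and Sondhi [KNS] explained the effect by a transfer of charge over a distance of order $L$. For one-dimensional lattice models, Deng, Pixley, Li and Das Sarma [DPLS] predicted from a scaling argument and numerics that
$$\mathbb E\ln S_L\sim-\frac{p}{4\xi}L. \tag{2}$$
Here $\xi$ is the localisation length and $p$ is the probability of a charge transfer. Linear growth of $-\mathbb E\ln S_L$ is recorded in [DGM] as an unproved prediction, under the name *statistical Anderson orthogonality*.

### New results

**Theorem 1 (all dimensions).** Let $E\in\Sigma_{\rm loc}$ satisfy $\mathcal N(E-\varepsilon)<\mathcal N(E)<\mathcal N(E+\varepsilon)$ for all $\varepsilon>0$. This holds at every interior point of the spectrum. There are $C,c>0$ such that, for all integers $k\ne0$ and all $\delta>0$,
$$\limsup_{L\to\infty}\mathbb P\big(\theta=k,\ S_L>e^{-\delta|k|L}\big)\le C\delta^d\,\mathbb P(\theta=k). \tag{3}$$
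Moreover,
$$\limsup_{L\to\infty}L^{-1}\,\mathbb E\ln S_L\le-c\,\mathbb E|\theta|. \tag{4}$$

For $d=1$, let $\Phi(x,y;E)$ be the transfer matrix of $H$ from $x$ to $y$, and let $\gamma=\lim_nn^{-1}\mathbb E\ln\|\Phi(0,n;E)\|$. We will check that $\gamma>0$ on $\Sigma_{\rm loc}$.

**Theorem 2 (dimension one).** Let $d=1$, $E\in\Sigma_{\rm loc}$ and $X_L=-L^{-1}\ln S_L$.

(a) For every $q\ge1$ we have $\sup_{L\ge1}\mathbb EX_L^q<\infty$.

Assume in addition that
$$\liminf_{E'\to E}\frac{\mathcal N(E')-\mathcal N(E)}{E'-E}>0. \tag{5}$$
Let $U_1,U_2,\dots$ be independent and uniform on $[0,\frac12]$.

(b) Conditionally on any event $\mathcal B\subset\{\theta=k\}$ of positive probability, $X_L$ converges in law to $\gamma(U_1+\dots+U_{|k|})$. Furthermore,
$$\boxed{\ \lim_{L\to\infty}\frac1L\,\mathbb E\ln S_L=-\frac{\gamma}{4}\,\mathbb E|\theta|.\ } \tag{6}$$

(c) Almost surely, every point of $[0,\gamma|\theta|/2]$ is a limit point of $(X_L)_{L\in\mathbb N}$.

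**Theorem 3.** Let $d\ge1$, and let $W\neq0$ have a fixed sign. Then $\mathbb P(\theta(E)\neq0)>0$ for almost every $E\in\Sigma_{\rm loc}$ with $\mathcal N'(E)>0$.

Thus $\mathbb E\ln S_L\le-cL$ for large $L$, for every non-zero perturbation of fixed sign and almost every such energy. The additional hypotheses of [DGM] on $W$, $u$ and the density are not needed.

Formula (6) proves (2) for the continuum model when $|\theta|\le1$, and shows that in general $p$ must be replaced by $\mathbb E|\theta|$. By (b), the power of $\delta$ in (3) is optimal for $d=1$ and $|k|=1$. By (c), an almost sure exponential bound is false. For $d\ge2$ we do not prove a matching lower bound on $S_L$.

Theorem 1 rests on translation invariance: the levels nearest to $E$ are unlikely to live near the origin. The main difficulty in Theorem 2 is to exclude cancellations in an exponentially small determinant. We do this in Section 4, using positivity of the one-dimensional fermionic ground state.

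## 2. Preliminaries

We write $\|f\|_X$ for the $L^2(X)$ norm of a function and $\|\cdot\|_p$ for Schatten norms. Spectral projections of restricted operators are extended by zero. "W.h.p." means with probability tending to one as $L\to\infty$.

We quote four estimates from [DGM, §§3.1–3.2]. The spatially localised ones have been summed over unit cubes. Let $I\subset\Sigma_{\rm loc}$ be a compact interval. There are $C,\mu>0$ such that the following hold for $E',E''\in I$ and $L,r\ge1$.

- **(F1)** $\mathbb E\|T_L(E')1_{\Lambda_r^c}\|_1\le Cr^de^{-\mu r/2}$. Also $\sup_L\mathbb E\|T_L(E')\|_1^q<\infty$ for all $q\ge1$.
- **(F2)** $\mathbb E\|T_L(E')-T(E')\|_1\le Ce^{-\mu L}$. In particular $\theta_L=\theta$ w.h.p.
- **(F3)** $\mathbb E\|T_L(E')-T_L(E'')\|_1\le C|E'-E''|^{1/2}$.
- **(F4)** Let $A\in\{H,K\}$ and let $J\subset I$ be an interval. Let $G$ be a cube of side $r$, contained in an open set $G'\subseteq\mathbb R^d$ with $\operatorname{dist}(\partial G,\partial G')\ge1$. For $X\subset G$,
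$$\mathbb E\|1_X(1_J(A_G)-1_J(A_{G'}))\|_1\le Cr^{2d}e^{-\mu\operatorname{dist}(X,\partial G)}.$$

Unless stated otherwise, $I$ is a fixed neighbourhood of $E$.

We also use the following standard facts; see [PF] and [DGM, §2]. A fixed energy is almost surely not an eigenvalue of $H_L$. The measure $\mathcal N(J)=\mathbb E\operatorname{Tr}\chi_01_J(H)$ is absolutely continuous, and its support is the spectrum. Almost surely, the spectrum in $\Sigma_{\rm loc}$ is pure point [AENSS].

Let $P,Q$ project onto the first $N$ eigenfunctions of $H_L,K_L$. Let $\sigma_1\le\dots\le\sigma_N\le1$ be the singular values of the matrix $(\langle\varphi_i,\psi_j\rangle)_{i,j\le N}$. Since $\|P-Q\|_1\le\|T_L\|_1+|\theta_L|$, we have
$$S_L=\prod_i\sigma_i,\qquad 2\sum_i(1-\sigma_i^2)=\|P-Q\|_2^2\le2\|T_L\|_1. \tag{7}$$

Suppose $\theta_L=k\ne0$. If $k>0$, let $\mathcal M$ be the span of $\psi_{N-k+1},\dots,\psi_N$, the first $k$ eigenfunctions of $K_L$ above $E$. If $k<0$, let $\mathcal M$ be the span of $\psi_{N+1},\dots,\psi_{N+|k|}$, the last $|k|$ with energy at most $E$.

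**Lemma 4.** If $\|T_Lf\|\le\eta\|f\|$ on a $j$-dimensional subspace of $\mathcal M$, then $S_L\le(2\eta)^j$.

*Proof.* We may assume $\eta\le\frac12$. Let $f$ belong to the subspace. If $k>0$, then $Qf=f$ and $Pf=T_Lf$. The min–max principle gives $\sigma_j\le\eta$.

If $k<0$, then $Qf=0$ and $(1-P)f=-T_Lf$. Hence $\|QPf\|\le\eta\|f\|$ and $\|Pf\|\ge\frac12\|f\|$. This gives $\sigma_j\le2\eta$. ∎

## 3. Proof of Theorem 1

Fix $k\neq0$ and put $m=|k|$. Let $J(\varepsilon)=(E,E+\varepsilon]$ if $k>0$, and $J(\varepsilon)=(E-\varepsilon,E]$ if $k<0$.

Fix $M\in\mathbb N$ and set $\ell=\lfloor L/(12M)\rfloor$. Enumerate $4\ell\{-M,\dots,M\}^d$ as $z_0=0,z_1,\dots,z_n$, so that $n\ge(2M)^d$. Put
$$B_i=z_i+\Lambda_{2\ell},\qquad G_i=z_i+\Lambda_{3\ell},\qquad Y_i(\varepsilon)=\operatorname{Tr}1_{B_i}1_{J(\varepsilon)}(H_{G_i}).$$
For large $L$, the cubes $G_i$ lie well inside $\Lambda_L$ and the processes $Y_i$ are i.i.d.

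**Step 1: choice of energy windows.** The function $\varepsilon\mapsto\mathbb P(Y_0(\varepsilon)\ge m/8)$ is non-decreasing and vanishes at $0$. It is continuous, because a fixed energy is almost surely not an eigenvalue.

For fixed small $\varepsilon>0$, (F4) and the ergodic theorem give $Y_0(\varepsilon)/|B_0|\to\mathcal N(J(\varepsilon))>0$ in probability. Hence, for large $L$, there are $0=\varepsilon_0<\dots<\varepsilon_{n-1}$, all tending to zero as $L\to\infty$, with
$$\mathbb P\big(Y_0(\varepsilon_j)\ge m/8\big)=j/n.$$
Write $J_j=J(\varepsilon_j)$ and define
$$\mathcal A_j=\{Y_i(\varepsilon_j)\ge m/8\text{ for at least nine }i\ge1\},\qquad
\mathcal C_j=\{\operatorname{Tr}1_{\Lambda_\ell}1_{J_j}(H_{G_0})\ge m/5\}.$$
The number of such indices $i$ is binomial with mean $j$. The exponential Chebyshev inequality therefore gives
$$\mathbb P(\mathcal A_j^c)\le e^{8-j/2}. \tag{8}$$

**Step 2: the central cube.** We claim that
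$$\mathbb P(\theta=k,\ \mathcal C_j)\le\frac jn\,\mathbb P(\theta=k)+o(1). \tag{9}$$
Put $\nu(X)=\operatorname{Tr}1_X1_{J_j}(H)$. By (F4), $\mathcal C_j$ implies $\nu(\Lambda_\ell)\ge m/6$ outside an event of probability $o(1)$. For the same reason, $\mathbb P(\nu(B_0)\ge m/6)\le j/n+o(1)$.

For $x\in\Lambda_\ell\cap\mathbb Z^d$ we have $\Lambda_\ell\subset x+B_0$. Writing $\tau_x$ for the corresponding shift of $\omega$, we obtain
$$\mathbb P\big(\theta=k,\ \nu(\Lambda_\ell)\ge m/6\big)\le\mathbb E\big[(1_{\{\theta=k\}}\circ\tau_x)\,1_{\{\nu(B_0)\ge m/6\}}\big].$$
Average over $x$. By the mean ergodic theorem, the average of $1_{\{\theta=k\}}\circ\tau_x$ converges in $L^1$ to $\mathbb P(\theta=k)$. This proves (9).

Let $\mathcal G=\bigcup_{j=1}^{n-1}(\mathcal A_j\setminus\mathcal C_j)$. Considering the first $j$ for which $\mathcal A_j$ occurs shows that
$$\mathcal G^c\subset\mathcal A_{n-1}^c\cup\bigcup_{j=1}^{n-1}(\mathcal C_j\setminus\mathcal A_{j-1}).$$
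W.h.p. $\theta=\theta_\ell$, and the pair $(\theta_\ell,\mathcal C_j)$ is independent of all the events $\mathcal A_i$. Since $\sum_jje^{-j/2}<\infty$, (8) and (9) yield an absolute constant $C_0\ge1$ with
$$\limsup_L\mathbb P(\theta=k,\ \mathcal G^c)\le\frac{C_0}n\,\mathbb P(\theta=k). \tag{10}$$

**Step 3: the overlap on the good event.** Work on $\{\theta=\theta_L=k\}\cap(\mathcal A_j\setminus\mathcal C_j)$, discarding events of probability $o(1)$. Put $\Pi=1_{J_j}(K_L)$.

For $i\ge1$ we have $K_{G_i}=H_{G_i}$. Thus (F4) gives $\operatorname{Tr}\Pi\ge 9m/8-o(1)\ge m$, and so $\mathcal M\subset\operatorname{Ran}\Pi$. By (F3), (F4) and $\varepsilon_j\to0$,
$$\operatorname{Tr}1_{\Lambda_\ell}\Pi\le m/5+o(1)\le m/4.$$
Hence $\Pi1_{\Lambda_\ell}\Pi$ has at most $m/2$ eigenvalues above $\frac12$. Its spectral subspace in $\operatorname{Ran}\Pi$ for $[0,\frac12]$ therefore meets $\mathcal M$ in dimension at least $m/2$.

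Every $f$ in that spectral subspace equals $\Pi1_{\Lambda_\ell^c}\Pi g$ for some $g$ with $\|g\|\le2\|f\|$. Thus $\|T_Lf\|\le2\|T_L\Pi1_{\Lambda_\ell^c}\|\,\|f\|$. Since $1_{J_j}(K_\ell)1_{\Lambda_\ell^c}=0$,
$$\|T_L\Pi1_{\Lambda_\ell^c}\|\le\|T_L1_{\Lambda_{\ell/2}^c}\|+\|1_{\Lambda_{\ell/2}}(\Pi-1_{J_j}(K_\ell))\|.$$
By (F1) and (F4), the right side has expectation at most $C\ell^{2d}e^{-\mu\ell/4}$. So it is at most $\frac14e^{-\mu\ell/5}$ w.h.p. For large $L$, Lemma 4 now gives
$$S_L\le e^{-\mu\ell m/10}\le e^{-\mu mL/(121M)}.$$

For $\delta\le\mu/121$, take $M=\lfloor\mu/(121\delta)\rfloor$. Then (10) gives (3) with $C=C_0(121/\mu)^d$. For larger $\delta$, (3) is trivial.

Finally, choose $\delta$ with $C\delta^d=\frac12$. Fatou's lemma for the sum over $k$ gives (4) with $c=\delta/2$. ∎

## 4. Deterministic lower bounds in one dimension

In Sections 4–6 we take $d=1$ and work with real functions. Adding a constant to $V_0$ and $E$, we assume that the potentials of $H$ and $K$ take values in $[0,v]$ for some $v\ge1$. For $L\geq 1$ we have $N\le CL$, and the first $N$ eigenvalues of both $H_L$ and $K_L$ are at most $E+\|W\|_\infty$.

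In this section, $(A,B)$ is the pair $(H_L,K_L)$ in either order. The projections onto their first $N$ eigenfunctions are $P$ and $Q$.

### Absence of cancellation

**Lemma 5.** Let $D\ge\max(1,\|P-Q\|_2^2)$, $b\ge1$, $t\in(0,\frac12]$ and $\kappa\in(0,1]$. Let $X\subset\Lambda_L$ be an interval. Let $\|\cdot\|_*$ be a Euclidean norm on $\operatorname{Ran}Q$ with $b^{-1}\|f\|_X\le\|f\|_*\le\|f\|$. Suppose that
$$\int_X|hf|\ge\kappa \tag{11}$$
whenever $h\in\operatorname{Ran}P$ and $f\in\operatorname{Ran}Q$ satisfy $\|h\|=\|f\|_*=1$, $\|Qh\|\le t$ and $\|Pf\|\le t$.

Then the singular values $s_1\le\dots\le s_N$ of $P:(\operatorname{Ran}Q,\|\cdot\|_*)\to\operatorname{Ran}P$ satisfy
$$\prod_is_i\ge e^{-D}\,t^D\Big(\frac{\kappa}{2Nb}\Big)^{D^3}.$$

*Proof.* Choose bases $(h_i)$ and $(f_i)$, orthonormal for the respective norms, with $\langle h_i,f_j\rangle=s_i\delta_{ij}$.

The determinants $\det(h_i(x_j))$ and $\det(f_i(x_j))$ are multiples of the fermionic ground states. On the simplex $x_1<\dots<x_N$ they are Dirichlet ground states, so each has a strict fixed sign there. Their product is symmetric and has integral $N!\prod s_i\ge0$. Hence all $s_i$ are positive, and the product divided by $N!\prod s_i$ is a probability density.

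For $I\subset\{1,\dots,N\}$ with $|I|=m$, put $s_I=\prod_{i\in I}s_i$ and $h_I=\det(h_i(x_j))_{i\in I,\,j\le m}$. Define $f_I$ in the same way. Integrate out $N-m$ variables, using the Laplace expansion and biorthogonality. This shows that
$$\rho_m:=\sum_{|I|=m}\frac{h_If_I}{s_I}\ge0,\qquad\int\rho_m=\frac{N!}{(N-m)!}\le N^m. \tag{12}$$
By Cauchy–Schwarz and Hadamard's inequality for Gram determinants, $\int_{X^m}|h_If_I|\le m!\,b^m$.

Suppose $s_m<t$, and put $I_0=\{1,\dots,m\}$. Then (11) applies to unit vectors in the spans of $h_1,\dots,h_m$ and $f_1,\dots,f_m$. As a function of $x_m$, $h_{I_0}$ lies in the first span. Its coefficient of $h_m$ is $h_{\{1,\dots,m-1\}}(x_1,\dots,x_{m-1})$. The same holds for $f_{I_0}$. Applying (11) one variable at a time therefore gives
$$\int_{X^m}|h_{I_0}f_{I_0}|\ge\kappa^m.$$

For $I\ne I_0$ we have $s_{I_0}/s_I\le s_m/s_{m+1}$. Set $s_{N+1}=\infty$. Solving (12) for $h_{I_0}f_{I_0}$ and integrating gives
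$$\kappa^m\le N^ms_{I_0}+(Nb)^m\frac{s_m}{s_{m+1}}\le\frac{2(Nb)^ms_m}{\min(1,s_{m+1})}. \tag{13}$$

Since $\|\cdot\|_*\le\|\cdot\|$, we have $s_i\ge\sigma_i$. By (7), at most $D$ of the $\sigma_i$ are below $\frac12$. Iterating (13) downwards from the largest $m$ with $s_m<t$, if there is one, we get $s_1\ge t(\kappa/2Nb)^{D^2}$.

Use this bound for the indices with $\sigma_i<\frac12$. For the remaining indices, use $\ln\sigma_i\ge-(1-\sigma_i^2)$ and (7). ∎

### A Remez-type inequality

Let $\mathcal L=-\partial^2+V$, with $0\le V\le v$, on a compact interval $X$ of length $r\ge1$. Call a function *admissible* if it is a finite sum of solutions of equations $\mathcal Ly=\nu y$ with $\nu\in\mathbb R$.

Let $w$ solve $\mathcal Lw=0$ with $w=1$ and $w'=0$ at the left endpoint. Then $q=w'/w$ solves $q'=V-q^2$. Hence $0\le q\le v$ and $1\le w\le e^{vr}$. Also $\mathcal L=-(\partial+q)(\partial-q)$. For admissible $f$, define
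$$f^{[0]}=f,\qquad f^{[j+1]}=w^{\epsilon}\big(w^{-\epsilon}f^{[j]}\big)'=(\partial-\epsilon q)f^{[j]},\qquad\epsilon=(-1)^j. \tag{14}$$
These functions are $C^1$, and $f^{[2n]}=(-\mathcal L)^nf$. Sobolev's inequality on unit intervals gives
$$\|\mathcal L^nf\|_X\le a^{n+1}\ \ \forall n\ge0\quad\Longrightarrow\quad\sup_X|f^{[j]}|\le a_1^{j+1}\ \ \forall j\ge0, \tag{15}$$
with $a_1=a_1(a,v)$.

**Lemma 6.** Let $f$ be admissible, with $\|\mathcal L^nf\|_X\le a^{n+1}$ for all $n\ge0$ and $\sup_X|f|\ge e^{-r}$. Then $|f|\ge e^{-Cr}$ on a subset of $X$ of measure at least $3r/4$, where $C=C(a,v)$.

*Proof.* We count zeros and then compare with an oscillating solution, as in classical proofs of Bernstein's inequality.

**Step 1.** If an admissible function $F$ has $2m$ distinct zeros in $X$, then
$$\sup|F|\le e^{vr}\frac{r^m}{m!}\sup|F^{[m]}|. \tag{16}$$
Indeed, given $x$, at least $m$ of the zeros lie on one side of $x$, say to the right. Rolle's theorem and (14) give points $x\le z_0\le\dots\le z_{m-1}$ with $F^{[j]}(z_j)=0$. For $y\le z_j$,
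$$|F^{[j]}(y)|\le\int_y^{z_j}e^{v(y'-y)}|F^{[j+1]}(y')|\,dy'.$$
On iterating, the integration variables are ordered and the exponents telescope. This proves (16).

**Step 2.** Choose $C_1=C_1(a,v)$ so large that $m=\lceil C_1r\rceil$ satisfies
$$e^{vr}\frac{r^m}{m!}(a_1^{m+1}+1)<\tfrac12e^{-r}.$$
This is possible because $r^m/m!\le(e/C_1)^m$. By (15) and (16), $f+p$ has fewer than $2m$ zeros whenever $p$ is admissible and
$$\sup|p|\le\tfrac12e^{-r},\qquad\sup|p^{[m]}|\le1. \tag{17}$$

**Step 3.** Put $M=\max(2v,80\pi(C_1+1))$ and take a non-zero solution of $\mathcal Ly=M^2y$. Write $y=R\sin\vartheta$ and $y'=MR\cos\vartheta$. Then
$$\vartheta'=M-\tfrac VM\sin^2\vartheta\ge\tfrac M2,\qquad|(\ln R)'|\le1.$$
Normalise $y$ so that $1\le R\le e^r$. Then $|y^{[m]}|\le(2M)^me^r$. Also $w^{[m]}=0$. We may therefore choose $\eta=e^{-Cr}$ so that (17) holds for $p=\pm\eta w$ and for $p=2\eta e^{vr}y$.

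Let $Z=\{|f|\le\eta w\}$. Since each of $f\pm\eta w$ has fewer than $2m$ zeros, $Z$ is a union of at most $4m$ intervals, up to finitely many points.

Suppose $|Z|>r/4$. An interval of length $s$ contains at least $Ms/(2\pi)-2$ non-overlapping intervals on which $\sin\vartheta$ passes from $\pm1$ to $\mp1$. So $Z$ contains at least $Mr/(8\pi)-8m\ge2m$ such intervals. On each of them, $f+2\eta e^{vr}y$ changes sign. This contradicts Step 2. Hence $|Z|\le r/4$, and $|f|>\eta$ outside $Z$. ∎

**Proof of Theorem 2(a).** Unit vectors in $\operatorname{Ran}P$ and $\operatorname{Ran}Q$ satisfy the hypotheses of Lemma 6 on $X=\overline{\Lambda_L}$, each for its own potential. Hence (11) holds with $\|\cdot\|_*=\|\cdot\|$, $b=1$, $t=\frac12$ and $\kappa=e^{-CL}$. Lemma 5 and (7) give the deterministic bound
$$-\ln S_L\le CL\,(1+\|T_L\|_1)^3.$$
Now apply (F1). ∎

### A two-sided estimate

Let $\phi_1,\dots,\phi_k$ be $k\ge0$ of the first $N$ normalised eigenfunctions of $B$, with eigenvalues $\nu_1,\dots,\nu_k$. For $\delta\in(0,1)$ put
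$$r=\delta L,\qquad t=e^{-\sqrt L},\qquad c_j=\|\phi_j\|_{\Lambda_r},\qquad Q_0=Q-\sum_j|\phi_j\rangle\langle\phi_j|.$$

**Proposition 7.** Let $D\in\mathbb N$ with $D\ge\max(k,\|P-Q\|_2^2)$. Suppose that

1. $\|(P-Q_0)1_{\Lambda_{r/2}^c}\|\le\frac12$;
2. $|\nu_i-\nu_j|\ge L^{-5}$ for $i\ne j$;
3. $\|P\phi_j\|+\|\phi_j\|_{\Lambda_{r/2}}\le tc_j$ for all $j$.

Then, for $L\ge L_0(D,\delta)$,
$$e^{-C_D\delta L}\prod_jc_j\le S_L\le\prod_jc_j,$$
where $C_D$ does not depend on $\delta$.

*Proof.* Hadamard's inequality gives $S_L\le\prod_j\|P\phi_j\|\le\prod_jc_j$.

For the lower bound, constants may depend on $D$ but not on $\delta$. Write $f\in\operatorname{Ran}Q$ as $f_0+g$, where $f_0=Q_0f$ and $g=\sum_j\alpha_j\phi_j/c_j$. Define
$$\|f\|_*^2=\|f_0\|^2+|\alpha|^2.$$
This norm meets the requirements of Lemma 5 with $X=\Lambda_r$ and $b=\sqrt{D+1}$. Moreover $\prod_i s_i=S_L/\prod_j c_j$.

Let $h,f$ be as in (11). The eigenfunctions are orthogonal in the respective norms. Hence $h$, $f$ and $g$ satisfy the hypothesis of (15) on $X$, with a constant $a$. We will show that
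$$\sup_X|h|\ge e^{-r},\qquad\sup_X|f|\ge e^{-r}. \tag{18}$$
Lemma 6 then gives (11) with $\kappa=e^{-Cr}$, and Lemma 5 completes the proof.

By assumption 1,
$$1\le\|Q_0h\|+\|(P-Q_0)h\|\le t+\tfrac12+\|h\|_{\Lambda_{r/2}}.$$
This proves the first bound in (18) for large $L$.

Suppose that $\sup_X|f|<e^{-r}$. For large $L$, both $\sup_X|f|$ and $\|f\|_X$ are then at most $t$. By assumption 3, $\|Pg\|+\|g\|_{\Lambda_{r/2}}\le Dt$. Assumption 1 gives
$$\|f_0\|\le\|Pf_0\|+\tfrac12\|f_0\|+\|f_0\|_{\Lambda_{r/2}}\le\tfrac12\|f_0\|+(D+2)t.$$
Thus $\|f_0\|\le Ct$, and Sobolev's inequality gives $\sup|f_0|\le Ct$. Consequently $|\alpha|\ge\frac12$ and $\sup_X|g|\le Ct$.

By (14) and (15), the functions $g^{[i]}$ with $i\le2D$ are uniformly bounded and uniformly Lipschitz on $X$. Let $i<2D$ and $\beta=\sup_X|g^{[i+1]}|$. Then $g^{[i+1]}$ has a fixed sign and modulus at least $\beta/2$ on an interval of length $c\beta\le1$. Integrating (14) over this interval gives $\beta^2\le C\sup_X|g^{[i]}|$. By induction,
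$$\sup_X|B^ng|\le Ct^{4^{-D}}\qquad(n\le D).$$

Choose $j$ with $|\alpha_j|\ge1/(2\sqrt D)$. By assumption 2,
$$\frac{L^{-5D}}{2\sqrt D}\le\Big\|\prod_{i\ne j}(B-\nu_i)g\Big\|_X\le C\sqrt L\,t^{4^{-D}}.$$
This is false for large $L$, so (18) holds. ∎

## 5. The eigenfunctions near the Fermi energy

We need the spacing, location and decay of the levels nearest to $E$. The methods of this section are largely known, but we give proofs under our hypotheses.

Minami-type estimates on the line are due to Klopp [Kl]. The next proof combines a Wronskian bound used there with the resampling idea of [CGK].

**Lemma 8.** Let $A\in\{H,K\}$. Let $G$ be an interval of length $\ell\ge1$, let $X$ be an interval, and let $J$ be an interval in a fixed bounded set. Then
$$\mathbb E\operatorname{Tr}1_X1_J(A_G)\le C(|X|+1)|J|, \tag{19}$$
$$\mathbb P\big(\operatorname{Tr}1_J(A_G)\ge2\big)\le C\ell^4|J|^2. \tag{20}$$

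*Proof.* Fix all variables except $\omega_n$. Let $N_0,N_1$ be the eigenvalue counting functions of $A_G$ at $\omega_n=0$ and $\omega_n=1$. Dirichlet conditions at two points enclosing $\operatorname{supp}u_n$ change each of them by at most two. The two outer operators then agree, and the inner ones have boundedly many eigenvalues below $\sup J$. So $N_0-N_1\le C$ on $J$.

The Feynman–Hellmann formula now gives
$$\int_0^1\operatorname{Tr}u_n1_J(A_G)\,d\omega_n=\int_J(N_0-N_1)\le C|J|. \tag{21}$$
Together with $\sum u_n\ge c$, this proves (19).

For (20), we may assume $\ell^2|J|\le1$. Suppose $\phi_1,\phi_2$ are orthonormal eigenfunctions with eigenvalues in $J$. Their Wronskian vanishes at $\partial G$, and its derivative is bounded by $|J||\phi_1\phi_2|$. The Wronskian is therefore bounded by $|J|$.

For one of the at most $C\ell$ relevant indices $n$, we have $\langle\phi_1,u_n\phi_1\rangle\ge c/\ell$. Hence $|\phi_1(y)|\ge c\ell^{-1/2}$ at some $y\in G\cap\operatorname{supp}u_n$. Let $f$ be the normalisation of $\phi_1(y)\phi_2-\phi_2(y)\phi_1$, and let $E_1$ be the midpoint of $J$. Then
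$$f(y)=0,\qquad|f'(y)|\le C\sqrt\ell\,|J|,\qquad\|(A_G-E_1)f\|\le|J|.$$
Variation of constants gives $|f|\le C\sqrt\ell\,|J|$ on $G\cap\operatorname{supp}u_n$.

Let $A_G^{(n)}$ be obtained by replacing $\omega_n$ with an independent copy. Testing with $f$ shows that the event
$$\mathcal R_n=\{\operatorname{dist}(E_1,\sigma(A_G^{(n)}))\le C\sqrt\ell\,|J|\}$$
occurs. This event does not depend on $\omega_n$. By (21) and (19), the probability in (20) is at most
$$C\ell\sum_n\mathbb E\big[1_{\mathcal R_n}\operatorname{Tr}u_n1_J(A_G)\big]\le C\ell^2|J|\cdot\ell^{3/2}|J|.\qquad∎$$

From now on assume (5). We compare with independent boxes, as in [Mi, GK]. Put
$$\ell=\lfloor L^{1/10}\rfloor,\quad\varepsilon=\frac{\ln L}L,\quad\mathcal J_-=(E-\varepsilon,E],\quad\mathcal J_+=(E,E+\varepsilon],\quad\mathcal J=\mathcal J_-\cup\mathcal J_+.$$
Fix an integer $R_0>\operatorname{diam}\operatorname{supp}u$. Consider the boxes $B_z=z+\Lambda_\ell$ with $z\in(\ell+R_0)\mathbb Z$ and $2\ell\le|z|\le L/2-\ell$. Let $\widetilde H=\bigoplus_zH_{B_z}$.

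The summands are i.i.d. up to translation. For large $L$, they are independent of any fixed finite set of the $\omega_n$, and $H_{B_z}=K_{B_z}$.

Let $z_j^+$ be the centre of the box carrying the $j$-th eigenvalue of $\widetilde H$ above $E$. Define $z_j^-$ in the same way, counting downwards from $E$. Set these equal to zero if they are not well defined.

**Lemma 9.** Fix $D\in\mathbb N$. W.h.p. the following hold for both $A=H_L$ and $A=K_L$.

(i) $\operatorname{dist}(E,\sigma(A))\ge L^{-2}$, and the eigenvalues of $A$ in $[E-1,E+1]$ are at least $L^{-5}$ apart.

(ii) Each box has at most one eigenvalue in $\mathcal J$. These eigenvalues are distinct, and each of $\mathcal J_\pm$ contains more than $D$ of them.

(iii) $A$ and $\widetilde H$ have equally many eigenvalues in each of $\mathcal J_\pm$. Corresponding eigenvalues lie in the same cell of a deterministic partition of mesh at most $L^{-6}$. Corresponding eigenprojections differ by at most $1/(8D)$ in norm.

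Moreover, for either sign, $(|z_j^\pm|/L)_{j\le D}$ converges in law to $(U_j)_{j\le D}$.

*Proof.* The first part of (i) follows from (19). For the second part, apply (20) to $O(L^5)$ overlapping intervals of length $2L^{-5}$.

Next we prove (iii). Let $B_z^\circ$ consist of the points of $B_z$ at distance at least $\ln^2L$ from its boundary. Put $Z=\Lambda_L\setminus\bigcup_zB_z^\circ$. This set consists of $O(L/\ell)$ intervals of total length $O(L^{9/10}\ln^2L)$. By (19), $\mathbb E\|1_Z1_{\mathcal J}(A)\|_2^2\to0$. The same holds for $\widetilde H$.

Partition $\mathcal J_-$ and $\mathcal J_+$ into $O(L^6)$ cells $J$ of length at most $L^{-6}$. By (F4),
$$\sum_J\sum_z\mathbb E\|1_{B_z^\circ}(1_J(A)-1_J(\widetilde H))\|\le L^Ce^{-\mu\ln^2L}\to0.$$
Thus $\max_J\|1_J(A)-1_J(\widetilde H)\|\to0$ in probability. Projections at distance less than one have equal rank. By (i), all these ranks are zero or one. This proves (iii), and also the distinctness in (ii).

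By (20), the probability that some box has two eigenvalues in $\mathcal J$ is at most $CL\ell^3\varepsilon^2\to0$. By (F4) and (5),
$$\mathbb E\operatorname{Tr}1_{\mathcal J_\pm}(H_{B_z})\ge\tfrac\ell2\,\mathcal N(\mathcal J_\pm)-L^{-2}\ge c\ell\varepsilon.$$
This trace never exceeds $C\ell$. So, by (20), it is non-zero with probability at least $c\ell\varepsilon-C\ell^5\varepsilon^2\ge c\ell\varepsilon/2$. The number of boxes with an eigenvalue in $\mathcal J_\pm$ is therefore binomial with mean at least $c'\ln L$. This completes the proof of (ii).

The event (ii) is invariant under permutations of the boxes. Conditionally on it, $(z_j^\pm)_{j\le D}$ is thus a uniform sample without replacement from the set of centres. The last assertion follows. ∎

Below, $o(L)$ denotes an error whose ratio to $L$ tends to zero in probability, uniformly in the positions and eigenvalues concerned. The next proof follows the Herbert–Jones–Thouless argument [Th].

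**Lemma 10.** We have $\gamma>0$. On the event of Lemma 9, let $\phi$ be a normalised eigenfunction of $A\in\{H_L,K_L\}$ with eigenvalue $\nu\in\mathcal J$. Let $z$ be the centre of the corresponding box. Then, for all unit intervals $X\subset\Lambda_L$,
$$\ln\|\phi\|_X=-\gamma\operatorname{dist}(X,z)+o(L). \tag{22}$$

*Proof.* **Lower bound.** Given $\eta>0$, choose $n$ and then $\varepsilon_0>0$ with
$$\mathbb E\sup_{|E'-E|\le\varepsilon_0}\ln\|\Phi(0,n;E')\|\le(\gamma+\eta)n.$$
Apply submultiplicativity and Birkhoff's theorem to blocks of length $n$. Since $\eta$ is arbitrary,
$$\|\Phi(x,y;E')\|\le e^{\gamma|x-y|+o(L)}\qquad(x,y\in\overline{\Lambda_L},\ E'\in\mathcal J). \tag{23}$$
The same bound holds for $K$, because $W$ affects only boundedly many blocks.

By Lemma 9(iii), $|\phi(y_0)|\ge1/(2\sqrt\ell)$ at some $y_0\in B_z$. The norm $\|\phi\|_X$ is comparable to $|\phi(x)|+|\phi'(x)|$ for $x\in X$. So (23) gives the lower bound in (22).

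**The Dirichlet determinant at $E$.** Let $y_\pm(\cdot,E')$ solve the differential equation of $A$ at energy $E'$, with $y_\pm(\pm L/2)=0$ and $y_\pm'(\pm L/2)=\mp1$. Their Wronskian is
$$\mathcal D_A(E')=y_-(L/2,E')=y_+(-L/2,E').$$
For $x\le y$, the Green function is $y_-(x)y_+(y)/\mathcal D_A$. Hence, if the interval $X_-$ lies to the left of the interval $X_+$,
$$\|1_{X_-}(A-E)^{-1}1_{X_+}\|=\frac{\|y_-\|_{X_-}\|y_+\|_{X_+}}{|\mathcal D_A(E)|}. \tag{24}$$

Take $A=H_L$, and let $X_\pm$ be the unit intervals at the two ends of $\Lambda_L$. The numerator in (24) is then bounded below. So (1) and Fatou's lemma give $\mathbb E|\mathcal D_{H_L}(E)|^{-s}\le Ce^{-cL}$. Together with (23), this shows that $\gamma>0$.

We claim that
$$|\mathcal D_A(E)|\ge e^{\gamma L-o(L)}. \tag{25}$$
Subtract from $y_\pm$ a smooth function with the same boundary values, supported near one endpoint, and use $\|(A-E)^{-1}\|\le L^2$. This gives $|y_\pm|+|y_\pm'|\le CL^2|\mathcal D_A(E)|$ everywhere. Expressing the transfer matrix through the fundamental system $(y_-,y_+)$, we get
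$$\|\Phi(-L/2,L/2;E)\|\le CL^4|\mathcal D_{H_L}(E)|.$$
Kingman's theorem and stationarity now give (25) for $H_L$.

For $K_L$, use (24) with fixed unit intervals on the two sides of $\operatorname{supp}W$. The numerator is the same for both operators. It is at least $c|\mathcal D_{H_L}(E)|$, because $\mathcal D_{H_L}$ is a Wronskian. Therefore $|\mathcal D_{K_L}(E)|\ge cL^{-2}|\mathcal D_{H_L}(E)|$, which proves (25).

**Upper bound.** The function $\mathcal D_A$ is entire of order $\frac12$, with simple zeros at the eigenvalues $\nu_i$ of $A$. Hadamard's factorisation gives
$$\frac{|\mathcal D_A'(\nu)|}{|\mathcal D_A(E)|}=\frac1{|\nu-E|}\prod_{\nu_i\ne\nu}\frac{|\nu_i-\nu|}{|\nu_i-E|}.$$
By Lemma 9(i), the logarithm of the right side is at least $-\Xi$, where
$$\Xi=5\ln L\cdot\#\{i:|\nu_i-E|\le2\varepsilon\}+\sum_{|\nu_i-E|>2\varepsilon}\frac{2\varepsilon}{|\nu_i-E|}.$$
Use (19) for $|\nu_i-E|\le1$, and $\nu_i\ge(\pi i/L)^2$ for the remaining eigenvalues. This gives $\mathbb E\,\Xi\le C\ln^2L$. Hence $|\mathcal D_A'(\nu)|\ge e^{\gamma L-o(L)}$.

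Taking the residue of the Green function and using (23), we obtain for $x\le y$
$$|\phi(x)\phi(y)|=\frac{|y_-(x,\nu)\,y_+(y,\nu)|}{|\mathcal D_A'(\nu)|}\le e^{-\gamma(y-x)+o(L)}.$$
Taking one of the two points to be $y_0$ gives the upper bound in (22). ∎

## 6. Proof of Theorem 2(b) and (c)

Fix $D\in\mathbb N$ and $\delta\in(0,\frac12)$, and put $r=\delta L$. Work on the event where the conclusions of Lemma 9 hold and
$$\theta_L=\theta,\qquad\|T_L\|_1\le\tfrac D2,\qquad\|T_L1_{\Lambda_{r/2}^c}\|\le\tfrac14,\qquad|z_j^\pm|\ge r\quad(j\le D).$$
By (F1), (F2) and Lemma 9, its complement has probability at most $C/D+4D\delta+o(1)$.

We verify the hypotheses of Proposition 7 with $k=|\theta|$. The requirement on $D$ follows from (7).

*If $\theta\ge0$*, take $(A,B)=(H_L,K_L)$. Let $\phi_1,\dots,\phi_k$ be the first $k$ eigenfunctions of $K_L$ above $E$, and put $z_j=z_j^+$. Then $P-Q_0=T_L$.

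*If $\theta<0$*, take $(A,B)=(K_L,H_L)$. Let $\phi_1,\dots,\phi_k$ be the last $k$ eigenfunctions of $H_L$ below $E$, and put $z_j=z_j^-$. Let $\tilde\phi_j$ be the corresponding eigenfunctions of $K_L$. Then
$$P-Q_0=-T_L+\sum_{j\le k}\big(|\phi_j\rangle\langle\phi_j|-|\tilde\phi_j\rangle\langle\tilde\phi_j|\big).$$
By Lemma 9(iii), the sum has norm at most $\frac14$.

Thus assumption 1 holds in both cases. Assumption 2 is part of Lemma 9(i).

By Lemma 9(i) and (iii), each $\nu_j$ exceeds the $N$-th eigenvalue of $A$ by at least $L^{-6}$. Since $(A-\nu_j)\phi_j=\pm W\phi_j$,
$$\|P\phi_j\|\le L^6\|W\phi_j\|\le CL^6\|\phi_j\|_{\Lambda_{r/2}}.$$
Lemma 10 gives
$$\ln c_j=-\gamma\big(|z_j|-\tfrac r2\big)+o(L),\qquad\ln\|\phi_j\|_{\Lambda_{r/2}}=-\gamma\big(|z_j|-\tfrac r4\big)+o(L).$$
Since $\gamma>0$, assumption 3 holds outside a further event of probability $o(1)$.

Proposition 7 now yields
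$$\Big|\ln S_L+\gamma\sum_{j\le|\theta|}|z_j|\Big|\le C_D'\,\delta L+o(L).$$
Let first $L\to\infty$, then $\delta\to0$, and then $D\to\infty$. We obtain
$$X_L-\frac\gamma L\sum_{j\le|\theta|}\big|z_j^{\operatorname{sgn}\theta}\big|\longrightarrow0\quad\text{in probability}. \tag{26}$$

An event depending on finitely many $\omega_n$ is independent of $\widetilde H$ for large $L$. Every event can be approximated in measure by such events. Hence the convergence in law in Lemma 9 persists after conditioning on any fixed event of positive probability. With (26), this proves the convergence in law in (b).

By part (a), the $X_L$ are uniformly integrable. Since $\mathbb EU_j=\frac14$, formula (6) follows.

For (c), let $O$ be an open interval with rational endpoints that meets $[0,\gamma|k|/2]$, and let $n\in\mathbb N$. Put
$$\mathcal B=\{\theta=k,\ X_L\notin O\text{ for all integers }L\ge n\}.$$
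If $\mathbb P(\mathcal B)>0$, then (b) gives $\liminf_L\mathbb P(X_L\in O\mid\mathcal B)>0$, which is impossible. Taking the countable union over $k$, $O$ and $n$ proves (c). ∎

## 7. Proof of Theorem 3

Assume first that $W\ge0$. Let $I\subset\Sigma_{\rm loc}$ be a compact interval, and put $Z=\{t\in I:\mathbb E\theta(t)=0\}$. This set is closed by (F2) and (F3). It suffices to show that $\mathcal N(Z)=0$.

Let $Z^*$ be the set of Lebesgue density points of $Z$. The measure $\mathcal N$ is absolutely continuous, and the spectrum in $I$ is pure point. So it is enough to prove that, almost surely, $H$ has no eigenvalue in $Z^*$.

We have $\theta_L\ge0$. By (F2), $\sum_{L\in\mathbb N}\mathbb E\int_Z\theta_L(t)\,dt<\infty$. Hence $\int_Z\theta_L\to0$ almost surely along the integers. Fix such an $\omega$, and suppose that $H\phi=E_0\phi$ with $\|\phi\|=1$ and $E_0\in Z^*$.

An eigenfunction of a Schrödinger operator with bounded potential cannot vanish on a set of positive measure; see [FG]. Thus $\langle\phi,W\phi\rangle>0$. Put $g=W\phi/\langle\phi,W\phi\rangle^{1/2}$. Then $\langle g,\phi\rangle\neq0$, and Cauchy–Schwarz gives $0\le|g\rangle\langle g|\le W$.

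For large $L$, let $\xi_L$ be the difference of the eigenvalue counting functions of $H_L$ and $H_L+|g\rangle\langle g|$. By min–max, $0\le\xi_L\le\min(1,\theta_L)$. Krein's formulas for rank-one perturbations [Si, Ch. 11] state that $\int\xi_L=\|g\|^2$ and
$$1+\langle g,(H_L-\zeta)^{-1}g\rangle=\exp\int\frac{\xi_L(t)}{t-\zeta}\,dt.$$
Take $\zeta=E_0+i\eta$ and let $L\to\infty$. Strong resolvent convergence gives
$$\ln\big|1+\langle g,(H-\zeta)^{-1}g\rangle\big|\le\|g\|^2+\int_{[E_0-1,E_0+1]\setminus Z}\frac{dt}{|t-\zeta|}.$$

Since $E_0$ is a density point of $Z$, the right side is $o(\ln(1/\eta))$ as $\eta\downarrow0$. On the other hand,
$$\operatorname{Im}\langle g,(H-\zeta)^{-1}g\rangle\ge|\langle g,\phi\rangle|^2/\eta.$$
This is a contradiction.

For $W\le0$, define $g$ using $|W|$ and use the perturbation $-|g\rangle\langle g|$. Then $\theta_L$, $\xi_L$ and the resolvent term change sign, and the same estimates apply. ∎
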